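# The infinite-volume limit of the Abelian sandpile on an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the stationary measures of the Abelian sandpile on an infinite, connected, locally finite simple graph converge along every exhaustion. They converge on every transient graph, with an explicit rate. On a recurrent graph they converge if and only if harmonic measure from infinity exists on the endpoints of every edge that lies on a cycle. This answers Open Question 1 of Járai (2011). On every recurrent graph we also describe all limit points, as a continuous affine image of the set of potentials.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph. The degrees need not be bounded. For finite $\Lambda\subset V$, let $G_\Lambda$ be the multigraph obtained by identifying $V\setminus\Lambda$ to a sink $s$ and deleting loops. Let $\nu_\Lambda$ be the stationary law of the Abelian sandpile on $G_\Lambda$, that is, the uniform measure on recurrent configurations. We extend configurations by maximal heights outside $\Lambda$.

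An *exhaustion* is an increasing sequence of finite sets $\Lambda_n$ with union $V$. We say that *the sandpile limit exists* if $\nu_{\Lambda_n}$ converges weakly for every exhaustion. The limit is then independent of the exhaustion, because any two exhaustions have interlacing subsequences.

### Previous results

The limit was constructed on regular trees by Maes, Redig and Saada [MRS] and on $\mathbb Z^d$ by Athreya and Járai [AJ], along suitable exhaustions. Járai [J] proved that it exists in three settings:

- graphs whose wired uniform spanning forest (WSF) is connected and one-ended;
- regular trees;
- transitive graphs with one-ended WSF components, no nonconstant bounded harmonic functions, and finitely many intersections between two independent random walks.

He asked under what conditions it exists on a general graph [J, Open Question 1].

The best general result I know is due to Járai and Werning [JW]: **the limit exists if every component of the WSF is almost surely one-ended.** See [B, §1.3] for a recent account. Under the same hypothesis, Gamlin and Járai [GJ] coded the limit by the WSF. They also proved a power-law rate of convergence on $\mathbb Z^d$.

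Without the one-end hypothesis, the known results concern special events or special graphs. Probabilities of minimal configurations always converge [JW]. Kaiser, Sava-Huss and Überbacher [KSU] proved convergence along balls on recurrent trees. Járai and Lyons [JL] showed that the limit does not exist on $\mathbb Z\times G_0$, for $G_0$ finite and connected with at least two vertices.

### New results

Let $X$ be simple random walk. Let $\tau_K$ be its hitting time of $K$, and $\tau_z^+$ its first return time to $z$.

**Theorem 1.** *The sandpile limit exists on $G$ if and only if either $G$ is transient, or $G$ is recurrent and*
$$\lim_{q\to\infty}\mathbf P_q(\tau_x<\tau_y)\ \text{ exists for every edge } xy \text{ that lies on a cycle.}\tag{C}$$

Here $q\to\infty$ means that $q$ leaves every finite set. Theorem 1 contains the theorem of [JW]: on a recurrent graph with a one-ended spanning tree, harmonic measure from infinity exists on every finite set [BLPS, Theorem 14.2]. It also covers graphs outside the scope of [JW], such as all trees, or $\mathbb Z^3$ with arbitrary infinite graphs attached.

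Theorem 1 follows from two more precise statements. Write $\partial A$ for the outer vertex boundary of $A$, and $\bar A=A\cup\partial A$.

**Theorem 2.** *If $G$ is transient, the sandpile limit $\nu$ exists. If $\bar A\subseteq\Lambda$ and the event $\mathcal A$ depends only on the heights in $A$, then*
$$|\nu_\Lambda(\mathcal A)-\nu(\mathcal A)|\le\sum_{y\in\bar A}\mathbf P_y(X\text{ visits }A\text{ after leaving }\Lambda).\tag{1}$$

On $\mathbb Z^d$, $d\ge3$, the standard Green function estimate bounds the right side by $C_d|A|^2\operatorname{dist}(A,\mathbb Z^d\setminus\Lambda)^{2-d}$.

Now let $G$ be recurrent and fix $o\in V$. Put $\Delta f(v)=\sum_{w\sim v}(f(w)-f(v))$. A *potential* is a function $h:V\to[0,\infty)$ with $h(o)=0$ and $\Delta h=\mathbf 1_o$. The potentials form a convex set $\mathcal P$, compact under pointwise convergence.

**Theorem 3.** *Let $G$ be recurrent. There is a continuous affine map $h\mapsto\nu^h$ from $\mathcal P$ to probability measures, given by (5) below, with the following properties.*

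*(a) The weak limits of $\nu_{\Lambda_n}$, over all exhaustions along which it converges, are exactly the measures $\nu^h$, $h\in\mathcal P$.*

*(b) If $h-h'$ is constant on each cycle of $G$, then $\nu^h=\nu^{h'}$.*

*(c) Conversely, if $h,h'$ are extreme points of $\mathcal P$ and $\nu^h=\nu^{h'}$, then $h-h'$ is constant on each cycle.*

I do not know whether (c) holds for non-extreme potentials. This is not needed for Theorem 1. Recall that a *bridge* is an edge lying on no cycle.

**Corollary 4.** *(a) The sandpile limit fails to exist on every recurrent graph that has at least two ends and no bi-infinite path of bridges.*

*(b) On a vertex-transitive graph, it fails to exist if and only if the graph is roughly isometric to $\mathbb Z$ but is not $\mathbb Z$ itself.*

*(c) It fails to exist on some one-ended graph of maximum degree $3$.*

### Method and credit

The proof in [JW] conditions on the whole set of descendants of $A$ in the spanning tree, and so needs that set to be finite. Lemma 5 below shows that a bounded amount of information suffices: for each neighbour of $A$, the first vertex of $A$ on its path to the sink.

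The proof of Lemma 5 refines the burning in phases used in [P, JW, GJ]. Coupling different volumes through Wilson's stacks is also the approach of [GJ]. Lemmas 6 and 7 are variants of known facts about potentials and harmonic measure [BE, EH, NP], proved here in the form we need. Section 5 uses an effective conductance to control adjacencies between components of a forest; a related count appears in [B].

## 2. A local formula

Let $e(v,S)$ be the number of edges from $v$ to $S$, and let $\operatorname{st}(H)$ be the number of spanning trees of $H$. A *forest rooted at $S$* is a spanning forest with exactly one vertex of $S$ in each component.

We use Wilson's algorithm [W; LP, §4.1]. In a finite connected multigraph, start with a root set $S$. From each vertex in turn, in any order, run an independent random walk until it hits the current forest, and add its loop-erasure. The result is a uniform forest rooted at $S$.

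Let $D$ be a finite directed multigraph on $W\cup\{s\}$, and let $c:W\to\mathbb N=\{0,1,\dots\}$. Initially only $s$ is *burnt*. An unburnt vertex $v$ may burn when more than $c(v)$ of its outgoing arcs end at burnt vertices. Burning a vertex never prevents another from burning. So the final burnt set does not depend on the order, even if some vertices are forbidden to burn.

Call $c$ a *parking function* if every vertex can be burnt, and write $\operatorname{Park}(D)$ for the set of these. An undirected edge counts as two opposite arcs. We use two known facts.

- A configuration $\eta$ on $G_\Lambda$ is recurrent if and only if $c=\deg-1-\eta$ belongs to $\operatorname{Park}(G_\Lambda)$. This is Dhar's burning test [D, MD].
- $|\operatorname{Park}(D)|$ is the number of spanning trees of $D$ oriented towards $s$ [PS, Theorem 2.1]. Loops affect neither quantity.

From now on we regard $\nu_\Lambda$ as the law of $c$.

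Let $A$ be finite and nonempty, with $\bar A\subseteq\Lambda$. For a map $\rho:\bar A\to A\cup\{s\}$ that is the identity on $A$, let $D_\rho$ be the directed multigraph on $A\cup\{s\}$ with
$$\text{one arc } a\to\rho(y)\text{ for each } a\in A \text{ and each } y\sim a .$$
For a forest $F$ of $G_\Lambda$ rooted at $A\cup\{s\}$, let $\rho_F(y)$ be the root of the component of $y$. For a spanning tree $T$ of $G_\Lambda$, let $\rho_T(y)$ be the first vertex of $A\cup\{s\}$ on the path in $T$ from $y$ to $s$.

**Lemma 5.** *(a) For every $\xi\in\mathbb N^A$,*
$$\#\{c\in\operatorname{Park}(G_\Lambda):c|_A=\xi\}=\#\{F\text{ rooted at }A\cup\{s\}:\xi\in\operatorname{Park}(D_{\rho_F})\}.$$
*(b) The law of $c|_A$ under $\nu_\Lambda$ is obtained by sampling a uniform spanning tree $T$ of $G_\Lambda$, and then a uniform element of $\operatorname{Park}(D_{\rho_T})$.*

*Proof.* (a) Fix an ordering of $A$. Consider partitions $\mathcal B=(B_r)_{r\in A\cup\{s\}}$ of $\Lambda\cup\{s\}$ with $r\in B_r$. Each defines a map $\rho$, by $\rho(y)=r$ for $y\in B_r$. Call $\mathcal B$ *admissible* if $\xi\in\operatorname{Park}(D_\rho)$. The right side of (a) equals
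$$\sum_{\mathcal B\text{ admissible}}\ \prod_r\operatorname{st}(G_\Lambda[B_r]).\tag{2}$$

For admissible $\mathcal B$, burn $D_\rho$ by always choosing the first burnable vertex. This gives a sequence $a_0=s,a_1,\dots,a_{|A|}$. Put $W_i=B_{a_0}\cup\dots\cup B_{a_i}$ and $W_{-1}=\emptyset$. For $i\geq1$, the vertex $a_i$ is thus the first $a\in A\setminus W_{i-1}$ with $e(a,W_{i-1})>\xi(a)$.

Now take $c\in\operatorname{Park}(G_\Lambda)$ with $c|_A=\xi$, and burn it in stages. In stage $0$, burn $s$ and then as many vertices outside $A$ as possible. In each later stage, burn the first burnable vertex of $A$ and then as many vertices outside $A$ as possible. The sets burnt in the separate stages form an admissible partition, and $A$ burns in the order defined above.

Fix an admissible $\mathcal B$. We claim that a function $c$ extending $\xi$ is a parking function producing $\mathcal B$ if and only if, for every $i$, the function
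$$c_i(v)=c(v)-e(v,W_{i-1}),\qquad v\in B_{a_i}\setminus\{a_i\},$$
is a parking function of $G_\Lambda[B_{a_i}]$ with sink $a_i$.

Suppose $c$ produces $\mathcal B$. Then $c_0\geq0$, and $c_i\ge0$ for $i\geq1$ because no vertex outside $A$ is burnable at the end of stage $i-1$. Stage $i$ is then a complete burning of $c_i$.

Conversely, suppose every $c_i$ is a parking function, and assume inductively that exactly $W_{i-1}$ is burnt before stage $i$. That stage starts at $a_i$ and can burn all of $B_{a_i}$. It then stops, because every $v\in B_{a_j}\setminus A$ with $j>i$ satisfies $c(v)\ge e(v,W_{j-1})\ge e(v,W_i)$.

This proves the claim. So $\mathcal B$ is produced by exactly $\prod_r\operatorname{st}(G_\Lambda[B_r])$ functions $c$, and the left side of (a) also equals (2).

(b) Orient $T$ towards $s$ and delete the outgoing edges of the vertices of $A$. This gives a forest $F$ with $\rho_F=\rho_T$. Conversely, adding to $F$ one outgoing edge at each $a\in A$ gives an oriented spanning tree exactly when the corresponding arcs form an oriented spanning tree of $D_{\rho_F}$. So each $F$ arises from $|\operatorname{Park}(D_{\rho_F})|$ trees, and (b) follows from (a). ∎

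## 3. Transient graphs

*Proof of Theorem 2.* We use the cycle-popping form of Wilson's algorithm [W; LP, §4.1]. Give each vertex an independent stack of independent arrows to uniformly chosen neighbours. To *pop* a cycle formed by top arrows is to remove those arrows. Popping cycles contained in a finite set $\Lambda$ almost surely terminates. The arrows removed do not depend on the order of popping, and the final top arrows in $\Lambda$ form a uniform spanning tree $T_\Lambda$ of $G_\Lambda$.

Let $X^y$ be the walk from $y$ that, on its $k$th departure from a vertex, follows the $k$th arrow of the original stack there. It is a simple random walk. Popping its cycles first shows two things:

- The path from $y$ to $s$ in $T_\Lambda$ is the loop-erasure of $X^y$ stopped on leaving $\Lambda$.
- The number of arrows removed at $y$ is the number of returns of $X^y$ to $y$ before leaving $\Lambda$.

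Let $\bar A\subseteq\Lambda\subseteq\Lambda'$ with $\Lambda'$ finite. Suppose that none of the walks $X^y$, $y\in\bar A$, visits $A$ after leaving $\Lambda$. We show that $\rho_{T_\Lambda}=\rho_{T_{\Lambda'}}$.

The tree $T_{\Lambda'}$ is obtained from $T_\Lambda$ by popping further cycles. By the second observation, none of these cycles meets $A$.

If $\rho_{T_\Lambda}(y)=a\in A$, the path from $y$ to $a$ is never disturbed, since the first further cycle to meet it would follow it to $a$. So $\rho_{T_{\Lambda'}}(y)=a$.

If $\rho_{T_\Lambda}(y)=s$, the loop-erasure of $X^y$ at its exit from $\Lambda$ avoids $A$, and $X^y$ does not visit $A$ afterwards. So $\rho_{T_{\Lambda'}}(y)=s$.

By Lemma 5(b), $|\nu_\Lambda(\mathcal A)-\nu_{\Lambda'}(\mathcal A)|$ is at most the right side of (1). By transience, that bound tends to $0$ along every exhaustion. Hence all cylinder probabilities converge, and letting $\Lambda'\uparrow V$ gives (1). ∎

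## 4. Recurrent graphs: the limit points

In Sections 4 and 5, $G$ is recurrent. We use two standard consequences of optional stopping and Fatou's lemma.

**(R1)** If $U\subsetneq V$ and $f$ is harmonic on $U$, bounded below on $\bar U$ and nonnegative on $\partial U$, then $f\ge0$ on $U$.

**(R2)** A subharmonic function on $V$ (one with $\Delta f\ge0$) that is bounded above is constant.

### Potentials and harmonic measure

For $U\subsetneq V$, let $g_U(v,w)$ be the expected number of visits to $w$ by the walk from $v$ before leaving $U$, divided by $\deg w$. This function is symmetric. It satisfies $g_U(v,w)\le g_U(w,w)<\infty$, and $\Delta g_U(\cdot,w)=-\mathbf 1_w$ on $U$.

For finite $\Lambda\ni o$, put $h_\Lambda=g_\Lambda(o,o)-g_\Lambda(\cdot,o)$. This is the voltage of the unit current from $s$ to $o$ in $G_\Lambda$. So it is nonnegative, vanishes at $o$, and is $1$-Lipschitz. As a function on $V$ it satisfies
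$$\Delta h_\Lambda=\mathbf 1_o-\mu_\Lambda,\tag{3}$$
where $\mu_\Lambda$ is the exit distribution from $\Lambda$ of the walk started at $o$.

Say that an exhaustion *realises* $h$ if $h_{\Lambda_n}\to h$ pointwise. By the properties just listed, every exhaustion has a subsequence that realises a potential.

For $h\in\mathcal P$ and finite nonempty $K$, define
$$h^K(v)=h(v)-\mathbf E_v[h(X_{\tau_K})]+g_{V\setminus K}(v,o),\qquad H^h_K(z)=\sum_{v\sim z}h^K(v)\quad(z\in K).\tag{4}$$
The function $h^K$ vanishes on $K$, is harmonic off $K$, and differs from $h$ by a bounded function. By (R1), $h^K\ge0$, and $h^{K'}\le h^K$ whenever $K\subseteq K'$.

**Lemma 6.** *Every potential is $1$-Lipschitz and is realised by some exhaustion. In particular, $\mathcal P$ is compact.*

*Proof.* For any $x\in V$, recurrence gives
$$H^h_{\{x\}}(x)=\Delta h(x)+\sum_{v\sim x}g_{V\setminus\{x\}}(o,v)=\mathbf 1_{\{x=o\}}+\mathbf 1_{\{x\ne o\}}=1.$$
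Hence $h(y)-h(x)\le h^{\{x\}}(y)\le1$ for $y\sim x$.

For $n\geq1$, let $U_n=\{h<n\}$. This set contains the ball of radius $n-1$ about $o$, and $U_n\neq V$ by (R2). The function $f_n=h+g_{U_n}(\cdot,o)-n$ is harmonic on $U_n$, bounded on $\bar U_n$, and takes values in $[0,1]$ on $\partial U_n$. By (R1), $0\le f_n\le1$ on $U_n$.

By (R2), every subsequential limit of $f_n$ is constant. Thus $f_n(v)-f_n(o)\to0$, which says that
$$g_{U_n}(o,o)-g_{U_n}(v,o)\to h(v).$$
Choose a finite $\Lambda_n\subseteq U_n$ containing $\Lambda_{n-1}$ and the ball of radius $n-1$. By monotone convergence, we can take it so large that $g_{\Lambda_n}(\cdot,o)$ is within $1/n$ of $g_{U_n}(\cdot,o)$ on that ball. This exhaustion realises $h$. ∎

**Lemma 7.** *If $(\Lambda_n)$ realises $h$, then the walk on $G_{\Lambda_n}$ started at $s$ first hits $K$ at $z$ with probability tending to $H_K^h(z)$.*

*Proof.* Take $n$ with $\bar K\cup\{o\}\subseteq\Lambda_n$. Let $\mathbf P^n$ be the law of the walk on $G_{\Lambda_n}$, which is not stopped at $s$. Let $g^n$ be its Green function killed on $K$. Then
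$$g^n(v,s)=h_{\Lambda_n}(v)-\mathbf E^n_v[h_{\Lambda_n}(X_{\tau_K})]+g^n(v,o),$$
because both sides vanish on $K$ and have Laplacian $-\mathbf 1_s$ off $K$.

By recurrence, the walk from a fixed vertex hits $K$ before leaving $\Lambda_n$ with probability tending to $1$. So the right side tends to $h^K(v)$. For its last term, when $o\notin K$, use
$$g^n(v,o)=\frac{\mathbf P^n_v(\tau_o<\tau_K)}{\deg(o)\,\mathbf P^n_o(\tau_K<\tau_o^+)}.$$
The probability in the statement is $\sum_{v\sim z}g^n(s,v)$, and $g^n$ is symmetric. ∎

### Proof of Theorem 3(a)

Fix a finite connected set $A$. Run Wilson's algorithm on $G$, rooted at a fixed vertex of $A$, using only the starting points in $\bar A$. This produces a random finite tree $\mathcal T\supseteq\bar A$.

For a finite tree $t\supseteq\bar A$ in $G$ and a vertex $z\in t$, let $\rho_{t,z}(y)$ be the first vertex of $A$ on the path in $t$ from $y$ to $z$. If there is none, put $\rho_{t,z}(y)=s$. Let $D_{t,z}$ be $D_{\rho_{t,z}}$, with one extra arc $z\to s$ if $z\in A$. Orienting $t$ towards $z$ yields an oriented spanning tree of $D_{t,z}$, so $\operatorname{Park}(D_{t,z})$ is nonempty. Let $\kappa_{t,z}$ be the uniform law on it.

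Suppose $(\Lambda_n)$ realises $h$. Generate the uniform spanning tree $T$ of $G_{\Lambda_n}$ by Wilson's algorithm with the same root, starting walks first from $\bar A$ and then from $s$. With probability tending to $1$, the walks from $\bar A$ stay in $\Lambda_n$ and produce $\mathcal T$. The walk from $s$ then hits $\mathcal T$ at some $z\notin A$, and $D_{\rho_T}=D_{\mathcal T,z}$.

Lemma 5(b), Lemma 7 and bounded convergence show that $\nu_{\Lambda_n}(c|_A=\xi)$ converges to
$$\nu^h(c|_A=\xi):=\mathbf E\sum_{z\in\mathcal T}H^h_{\mathcal T}(z)\,\kappa_{\mathcal T,z}(\xi).\tag{5}$$
So $\nu_{\Lambda_n}$ converges to a probability measure $\nu^h$ that depends only on $h$.

Each $H_K^h(z)$ lies in $[0,1]$, by Lemmas 6 and 7, and is affine and continuous in $h$, by (4). Hence $h\mapsto\nu^h$ is affine and continuous. Every potential is realised by an exhaustion, and every exhaustion has a subsequence realising a potential. This proves (a). ∎

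### Proof of Theorem 3(b)

Suppose the harmonic function $u=h-h'$ is constant on each cycle. Fix $t$ as above, with vertex set $K$.

Let $z\in K$, and let $v\notin K$ be a neighbour of $z$. The walk from $v$ first hits $K$ either at $z$ or at a vertex lying on a common cycle with $z$. In both cases $u(X_{\tau_K})=u(z)$. By (4) and harmonicity,
$$H^h_K(z)-H^{h'}_K(z)=\sum_{v\sim z,\ v\notin K}(u(v)-u(z))=\sum_{v\sim z,\ v\in K}(u(z)-u(v)).$$
Therefore
$$\sum_{z\in K}\big(H^h_K(z)-H^{h'}_K(z)\big)\kappa_{t,z}=\sum_{\{z,v\}\in E,\ z,v\in K}(u(z)-u(v))(\kappa_{t,z}-\kappa_{t,v}).$$
Only bridges contribute to the right side, and a bridge with both ends in $K$ belongs to $t$. By (5), it suffices to show that $\kappa_{t,z}=\kappa_{t,v}$ for each such bridge $zv$. There are three cases.

*Neither endpoint is in $A$.* Then $D_{t,z}=D_{t,v}$.

*Exactly one endpoint, say $z$, is in $A$.* Since $A$ is connected, $v$ is the only vertex of $\bar A$ on its side of the bridge. The maps $\rho_{t,z}$ and $\rho_{t,v}$ agree except at $v$, where they equal $z$ and $s$ respectively. So $D_{t,z}$ is $D_{t,v}$ with a loop added, and the parking functions are the same.

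*Both endpoints are in $A$.* The maps $\rho_{t,z}$ and $\rho_{t,v}$ agree, and they send each side of the bridge into itself. In both digraphs, the only arcs between the two sides are $z\to v$ and $v\to z$. The only arc to $s$ starts at $z$ in one digraph and at $v$ in the other. In either digraph, therefore, a parking function must vanish at both $z$ and $v$. For a function vanishing there, we can burn $z$ and $v$ first, after which the two burning processes coincide. ∎

## 5. Telling two limits apart

This section proves Theorem 3(c). We find a bottleneck between the regions where $h-h'$ is very negative and very positive. We then give a cylinder statistic that detects from which side the burning reaches it.

**Lemma 8.** *Let $h$ be an extreme point of $\mathcal P$. Let $f_1,f_2\ge0$ be subharmonic on $V$, with disjoint supports and with $f_i\le h+C$ for some constant $C\geq0$. Then $f_1\equiv0$ or $f_2\equiv0$.*

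*Proof.* Suppose not. Then both functions are nonconstant, so they are unbounded by (R2). Replacing $f_i$ by $(f_i-C)^+$, we may assume $f_i\le h$.

Let $Qf(v)=\mathbf E_v f(X_{1\wedge\tau_o})$. Then $Qh=h$ and $Qf_i\ge f_i$. So $Q^nf_i$ increases to a function $\hat f_i\le h$ that is harmonic off $o$. Put $\lambda_i=\Delta\hat f_i(o)\in[0,1]$.

A nonnegative harmonic function on $V$ that vanishes at $o$ is zero. Hence $\lambda_i>0$, and $\hat f_i=h$ if $\lambda_i=1$. If $\lambda_i<1$, then $\hat f_i/\lambda_i$ and $(h-\hat f_i)/(1-\lambda_i)$ are potentials, and both equal $h$ by extremality. In all cases $\hat f_i=\lambda_ih$.

Thus $f_i/\lambda_i\le h$. As the supports are disjoint, $f_1/\lambda_1+f_2/\lambda_2\le h$. Applying $Q^n$ and letting $n\to\infty$ gives $2h\le h$, a contradiction. ∎

For the rest of this section, $h$ and $h'$ are extreme potentials, and **$u=h-h'$ is nonconstant on some cycle**. We must show that $\nu^h\ne\nu^{h'}$.

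The function $u$ is harmonic and $2$-Lipschitz. By (R2), it is unbounded above and below. Write $\mathcal E(f)=\sum_{vw\in E}(f(v)-f(w))^2$.

**Lemma 9.** *(i) For every $b\ge0$, the sets $\{u>b\}$ and $\{u<-b\}$ are connected.*

*(ii) The function $\phi_0=\min(u^+,1)$ has $\mathcal E(\phi_0)\le1$.*

*(iii) There is an induced path $P=(p_i)_{i\in\mathbb Z}$ with $u(p_i)\to\pm\infty$ as $i\to\pm\infty$.*

*Proof.* (i) For each component $S$ of $\{u>b\}$, the function $(u-b)\mathbf 1_S$ is nonnegative, subharmonic and at most $h$. By Lemma 8 there is only one component. For $\{u<-b\}$, use $h'$ instead.

(ii) Let $(\Lambda_n)$ and $(\Lambda_n')$ realise $h$ and $h'$. Put $u_n=h_{\Lambda_n}-h_{\Lambda'_n}$ and $\psi_n=\min(u_n^+,1)$. Both functions are constant outside a finite set. Summation by parts and (3) give
$$\mathcal E(\psi_n)\le\sum_{vw\in E}(\psi_n(v)-\psi_n(w))(u_n(v)-u_n(w))=\sum_v\psi_n(v)\big(\mu_{\Lambda_n}(v)-\mu_{\Lambda'_n}(v)\big)\le1.$$
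Now apply Fatou's lemma.

(iii) For $n\ge1$, choose $w_n\in\{u>n\}$ and $w_{-n}\in\{u<-n\}$. By (i), we can join $w_n$ to $w_{n+1}$ inside $\{u>n\}$, and $w_{-n}$ to $w_{-n-1}$ inside $\{u<-n\}$. Also join $w_{-1}$ to $w_1$ by any path. Let $\Gamma$ be the subgraph induced by the vertices of all these paths. It is connected, and $\Gamma\cap\{|u|\le b\}$ is finite for every $b$.

Let $S=\Gamma\cap\{|u|\le1\}$, and let $\ell$ be its diameter in $\Gamma$. Since $u$ is $2$-Lipschitz, a path in $\Gamma$ from $\{u<-1\}$ to $\{u>1\}$ must meet $S$. Take a geodesic of $\Gamma$ from $w_{-n}$ to $w_n$, indexed so that its vertex with index $0$ lies in $S$. It avoids $S$ at indices $|i|>\ell$. So $u>1$ at indices $i>\ell$, and $u<-1$ at indices $i<-\ell$.

A subsequential limit as $n\to\infty$ is a bi-infinite geodesic of $\Gamma$ with the same property. It is an induced path of $G$. Its vertices are distinct, so $|u|\to\infty$ along it in both directions. ∎

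**Lemma 10.** *There are disjoint sets $L,R\subset V$, an edge $xy$ with $x\in L$ and $y\in R$, and a number $b\ge2$, such that:*

*(i) $xy$ is the only edge between $L$ and $R$;*

*(ii) $R$ and $L\setminus\{x\}$ are connected, and $x$ has at least two neighbours in $L$;*

*(iii) $L\supseteq\{u<-b\}$ and $R\supseteq\{u>b\}$, and both set differences are finite.*

The sets $L$ and $R$ need not cover $V$.

*Proof.* We first show that some edge of $P$ is not a bridge. Otherwise, deleting the edges of $P$ leaves distinct components $C_i\ni p_i$, and each cycle lies in one of them. So $u$ is nonconstant on some $C_i$. The boundary of $C_i\setminus\{p_i\}$ is $\{p_i\}$, so (R1) shows that $u$ is unbounded on $C_i$. For $b>|u(p_i)|$, one of the sets $\{u>b\}$, $\{u<-b\}$ then meets both $C_i$ and $P$ while avoiding $p_i$. This contradicts Lemma 9(i).

Let $p_ip_{i+1}$ be an edge that is not a bridge. Take a shortest path from $\{p_k:k\le i\}$ to $\{p_k:k>i\}$ that avoids this edge. Its set $Y$ of interior vertices is finite, connected and disjoint from $P$. It is nonempty, because $P$ is induced and $G$ is simple.

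Let $j>i$ be the largest index for which $p_j$ has a neighbour in $Y$. Put
$$x=p_j,\qquad y=p_{j+1},\qquad L_0=Y\cup\{p_k:k\le j\},\qquad R_0=\{p_k:k>j\}.$$
Then $L_0$ and $R_0$ satisfy (i) and (ii).

Choose $b\ge2$ so that $u\le b-2$ on $L_0$ and $u\ge2-b$ on $R_0\cup\{x\}$. Set
$$L=L_0\cup\{u<-b\},\qquad R=R_0\cup\{u>b\}.$$
Since $u$ is $2$-Lipschitz, these sets are disjoint and (i) still holds. Properties (ii) and (iii) follow from Lemma 9(i) and (iii). ∎

### Proof of Theorem 3(c)

Choose finite sets $A_m\uparrow L$ such that $x\in A_m$, and $A_m\setminus\{x\}$ is connected and contains two neighbours of $x$. For $A=A_m$, define
$$\Phi_A(\nu)=\nu(c|_A=0)-\nu(c|_A=\mathbf 1_x).$$
We show that $\Phi_{A_m}(\nu^h)>\Phi_{A_m}(\nu^{h'})$ for large $m$.

**Step 1: the statistic as a forest probability.** Since $A$ is connected, $0\in\operatorname{Park}(D_\rho)$ exactly when $D_\rho$ has an arc to $s$.

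Similarly, $\mathbf 1_x\in\operatorname{Park}(D_\rho)$ exactly when there is an arc to $s$ from $A\setminus\{x\}$, or there are at least two from $x$. In the first case all of $A\setminus\{x\}$ burns, and then $x$ has two burnt neighbours. In the second case $x$ burns first and the rest follows. Otherwise no vertex of $A$ can burn.

By Lemma 5(a), $\operatorname{st}(G_\Lambda)\Phi_A(\nu_\Lambda)$ therefore counts the forests rooted at $A\cup\{s\}$ in which the component of $s$ is joined to $A$ by exactly one edge of $G$, this edge ending at $x$.

In a forest rooted at $A$, call the component of $s$ after deleting the vertices of $A$ the *branch* of $s$. Let $\mathcal F$ be the set of forests of $G_\Lambda$ rooted at $A$ in which exactly one edge of $G$ joins the branch of $s$ to $A$, and this edge ends at $x$. Adding that edge is a bijection from the forests just counted onto $\mathcal F$. So, if $F_\Lambda$ is a uniform forest of $G_\Lambda$ rooted at $A$,
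$$\Phi_A(\nu_\Lambda)=r_\Lambda(A)\,\mathbf P(F_\Lambda\in\mathcal F),\qquad r_\Lambda(A)=\frac{\operatorname{st}(G_\Lambda/A)}{\operatorname{st}(G_\Lambda)}.\tag{6}$$
Here $G_\Lambda/A$ is $G_\Lambda$ with $A$ contracted to one vertex.

The number $r_\Lambda(A)$ is the probability that the uniform spanning tree of $G_\Lambda$ contains a fixed spanning tree of $G[A]$. By Wilson's algorithm rooted at a vertex of $A$, and recurrence, it converges to some $r(A)>0$ that does not depend on the exhaustion.

**Step 2: an upper bound for $h'$.** Start Wilson's algorithm for $F_\Lambda$ at $s$. On the event $F_\Lambda\in\mathcal F$, this walk first hits $A$ at $x$. Taking limits along an exhaustion that realises $h'$, Lemma 7 gives
$$\Phi_A(\nu^{h'})/r(A)\le H_A^{h'}(x).$$

The functions $(h')^{A_m}$ decrease to a function $f_1\ge0$ that vanishes on $L$ and is harmonic off $L$. Thus $f_1$ is subharmonic. Also $f_1\le(h')^{A_1}\le h'+C$ for some $C$.

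The function $f_2=(-u-b)^+$ is subharmonic, nonzero, supported in $L$, and at most $h'$. Lemma 8, applied to $h'$, gives $f_1\equiv0$. By (4), $H^{h'}_{A_m}(x)\to0$, and so
$$\Phi_{A_m}(\nu^{h'})/r(A_m)\longrightarrow0.\tag{7}$$

**Step 3: a lower bound for $h$.** Let $Z=\partial A\setminus\{y\}$. By Lemma 10(i), $Z$ is disjoint from $R$. Start independent random walks on $G$ from the vertices of $Z$, and let $\mathcal G$ be the event that each hits $A$ before $R$.

Let $(\Lambda_n)$ realise $h$, and use these walks first in Wilson's algorithm for $F_{\Lambda_n}$. On $\mathcal G$, for all large $n$, they produce a forest whose finite vertex set $K$ does not depend on $n$. This set contains $A\cup Z$ and is disjoint from $R$.

Next run the walk from $s$. If it first hits $K$ at $x$, it does so from $y$, since all other neighbours of $x$ lie in $K$. The branch of $s$ then contains no vertex of $Z$, because the paths from $Z$ to $A$ avoid $y$. Moreover, $x$ is the only neighbour of $y$ in $A$. Hence $F_{\Lambda_n}\in\mathcal F$. By (6), Lemma 7 and Fatou's lemma,
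$$\Phi_A(\nu^h)/r(A)\ge\mathbf E\big[\mathbf 1_{\mathcal G}\,H_K^h(x)\big].\tag{8}$$
It remains to bound $H_K^h(x)$ and $\mathbf P(\mathcal G)$ from below, uniformly in $m$.

*The harmonic measure.* On $\mathcal G$, the function $h^K-(u-b)$ is harmonic on $\{u>b\}$ and nonnegative outside that set. It is bounded below, since $h^K-h$ is bounded and $h-u=h'\ge0$. By (R1), $h^K\ge u-b$.

Fix a path $y=y_0,\dots,y_l$ in $R$ with $u(y_l)\ge b+1$. As $h^K$ is nonnegative and harmonic on $R$, we have $h^K(y_i)\ge h^K(y_{i+1})/\deg y_i$. Therefore
$$H_K^h(x)\ge h^K(y)\ge\gamma:=\prod_{i<l}(\deg y_i)^{-1}>0.\tag{9}$$

*The probability of $\mathcal G$.* The sets $\bar L\setminus\{y\}$ and $R$ are disjoint. By Lemma 10(iii) and $b\geq 2$, the function $\phi_0$ equals $0$ on the first set and $1$ on the second, with finitely many exceptions. Correcting these values gives a function $\phi$ with
$$\phi=0\text{ on }\bar L\setminus\{y\},\qquad\phi=1\text{ on }R,\qquad M:=\mathcal E(\phi)<\infty.$$
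For finite nonempty $S\subseteq\bar L\setminus\{y\}$, Dirichlet's principle [LP, Chapter 2] bounds the effective conductance between $S$ and $R$ by $M$:
$$\sum_{a\in S}\sum_{v\sim a}\mathbf P_v(\tau_R<\tau_S)\le M.\tag{10}$$
To obtain (10), apply the principle in large finite connected induced subgraphs. The hitting probabilities converge by recurrence.

Put $\pi_z=\mathbf P_z(\tau_R<\tau_A)$ for $z\in Z$. Taking $S=A$ in (10) gives $\sum_{z\in Z}\pi_z\le M$.

Taking $S=\{z\}$ shows that an excursion from $z$ reaches $R$ with probability at most $M/\deg z$. Its first step enters $A$ with probability at least $1/\deg z$. Considering the first excursion that meets $A\cup R$, we get $\pi_z/(1-\pi_z)\le M$. Hence
$$1-\pi_z\ge\exp\Big(-\frac{\pi_z}{1-\pi_z}\Big)\ge e^{-(M+1)\pi_z}.$$
By independence,
$$\mathbf P(\mathcal G)=\prod_{z\in Z}(1-\pi_z)\ge e^{-M(M+1)}.\tag{11}$$

Neither $\gamma$ nor $M$ depends on $m$. By (8), (9) and (11),
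$$\Phi_{A_m}(\nu^h)/r(A_m)\ge\gamma e^{-M(M+1)}\qquad\text{for every }m.$$
Together with (7), this shows that $\nu^h\ne\nu^{h'}$. ∎

## 6. The criterion and its consequences

*Proof of Theorem 1.* Theorem 2 covers transient graphs, so let $G$ be recurrent. Consider the condition
$$\text{for every edge } xy \text{ on a cycle, } h(x)-h(y)\text{ is the same for all }h\in\mathcal P.\tag{C′}$$
If (C′) holds, Theorem 3(a) and (b) show that there is only one limit point. By compactness, the sandpile limit exists.

If (C′) fails at $xy$, the continuous affine function $h\mapsto h(x)-h(y)$ is nonconstant on $\mathcal P$. By the Krein–Milman theorem, it takes different values at two extreme points. Theorem 3(a) and (c) then give two exhaustions with different limits.

It remains to show that (C′) is equivalent to (C). Fix an edge $xy$, and put $f(q)=\mathbf P_q(\tau_x<\tau_y)$. Then $f=\lambda g_{V\setminus\{y\}}(\cdot,x)$ for some $\lambda>0$, and recurrence gives $\Delta f=\lambda(\mathbf 1_y-\mathbf 1_x)$. By Dynkin's formula,
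$$\sum_q\mu_\Lambda(q)f(q)=f(o)+\sum_vg_\Lambda(o,v)\Delta f(v)=f(o)+\lambda\big(h_\Lambda(x)-h_\Lambda(y)\big).\tag{12}$$
If $f$ has a limit at infinity, the left side tends to that limit along every exhaustion. By Lemma 6, $h(x)-h(y)$ is then the same for all potentials.

Conversely, suppose $q_n\to\infty$ and $f(q_n)\to\ell$. After passing to a subsequence, we can choose an exhaustion in which $\Lambda_n$ is a ball about $o$ with $q_n$ removed. By recurrence, the balls can be taken so large that $\mu_{\Lambda_n}(q_n)\to1$. A further subsequence realises a potential $h$, and (12) gives $\ell=f(o)+\lambda(h(x)-h(y))$. So if $h(x)-h(y)$ does not depend on $h$, then $f$ has only one limit point at infinity. ∎

*Proof of Corollary 4.* (a) Choose a finite $K\ni o$ whose complement has distinct infinite components $C_1,C_2$. Let $q_n\to\infty$ within $C_i$. The unit-current voltages $g_{V\setminus\{o\}}(\cdot,q_n)$ are $1$-Lipschitz, and converge along a subsequence to a potential $h_i$. By (R1), each of these voltages is bounded outside $C_i$ by its maximum on $K$. So $h_i$ is bounded outside $C_i$.

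Potentials are unbounded by (R2), so $h_1\ne h_2$. The function $h_1-h_2$ is then harmonic and nonconstant, so it is strictly increasing along some bi-infinite path. If (C′) held, every edge of this path would be a bridge.

(b) The limit exists on transient graphs and on $\mathbb Z$, by Theorem 1. On a recurrent transitive graph that is not roughly isometric to $\mathbb Z$, the WSF is one-ended [BLPS, Theorem 10.6 and Proposition 10.10]. So the limit exists there by [JW].

Now let $G$ be transitive and roughly isometric to $\mathbb Z$. It is recurrent and has exactly two ends. If the limit exists, (a) gives a bi-infinite path $P$ of bridges. By transitivity, every vertex lies on such a path.

Suppose $v\notin P$. A single vertex $p\in P$ separates $v$ from the rest of $P$. At least one of the two rays from $v$ along its own bi-infinite path avoids $p$. So $G-p$ has three infinite components, which is impossible. Hence $P$ contains every vertex. Since its edges are bridges, $G=P$.

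(c) Start with $\mathbb Z$ and, for each $k\ge1$, join $k$ to $-k$ by a new path of length $10^k$. The resulting graph has one end and maximum degree $3$. It is recurrent by the Nash-Williams criterion, since it has infinitely many disjoint cutsets of size two separating $0$ from infinity.

For $n,k\ge1$ we have $g_{V\setminus\{0\}}(n,k)\le g_{V\setminus\{0\}}(k,k)\le k$. So the walk from $n$ crosses one of the new paths before hitting $0$ with probability at most $\sum_kk10^{-k}=10/81$. The same bound holds from $-n$. Thus, for all $n\geq1$,
$$\mathbf P_n(\tau_1<\tau_0)\ge\tfrac{71}{81},\qquad\mathbf P_{-n}(\tau_1<\tau_0)\le\tfrac{10}{81}.$$
The edge $\{0,1\}$ lies on a cycle, so (C) fails. ∎

**Remark.** Járai's question is posed for simple graphs, and the necessity of (C) does require simplicity. If every edge of a graph is doubled, $c$ is a parking function exactly when $\lfloor c/2\rfloor$ is one for the original graph. So the limit exists on $\mathbb Z$ with doubled edges, although every edge then lies on a cycle of length two and (C) fails.
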